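\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]
\newtheorem{expl}{Example}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\E}{\mathrm E}
\newcommand{\wt}{\widetilde}
\newcommand{\Din}{\Delta_{\rm in}}
\newcommand{\Dout}{\Delta_{\rm out}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Small Noise Perturbations of a Vortex Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the zero-noise problem for a collapse of three point vortices, also in the presence of further vortices and of boundaries. Under Brownian, stable, fractional or transport noise of intensity $\ve$, the vortices leave the collision along one of two branches, each with probability $1/2$. The zero-noise limit nevertheless does not exist, because the law of the exit angle rotates with $\log\ve$. We find all limit laws. There is at most one exceptional energy, at which three isolated vortices under Brownian noise merge with probability $1/2$. These results prove the features observed numerically by Grotto, Romito and Viviani \cite{GRV} and show that no single limit law exists. The proof adapts the method of Pilipenko and Proske \cite{PP}, which reduces the passage through a singular point to the large time behaviour of a rescaled equation.
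\end{abstract}

\maketitle

\section{Introduction}

The problem treated here arises in a standard numerical scheme. In the random vortex method \cite{Ch}, the vorticity of a planar flow is carried by particles $z_1,\dots,z_N\in\C$ with circulations $2\pi\Gamma_j\ne0$. The viscosity $\nu$ is imitated by independent planar Brownian motions:
\begin{equation}\label{eq:rvm}
dz_j=\sum_{k\ne j}\frac{i\Gamma_k}{\bar z_j-\bar z_k}\,dt+\ve\,dW_j,\qquad \ve=\sqrt{2\nu}.
\end{equation}
For $\ve=0$ this is the point vortex system of ideal fluid dynamics \cite{MP}. Up to the first collision, the solution of \eqref{eq:rvm} converges to the deterministic one as $\ve\to0$.

However, three vortices can spiral into one point in finite time \cite{Gr,Ar}. The continuation after this \emph{collapse} is not unique: the vortices may stay together, or separate again in a \emph{burst} with arbitrary orientation \cite{GP}. Noise prevents collisions; see \cite{Os} for \eqref{eq:rvm} and \cite{FGP} for transport noise. It is therefore natural to ask which continuation is selected as $\ve\to0$.

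In dimension one, selection by vanishing noise has been understood since the work of Bafico and Baldi \cite{BB}. Delarue and Flandoli \cite{DF} identified the scale at which the choice is made. Rescaling at this scale also handles self-similar and fractional noise \cite{PP1,MG}.

In higher dimensions the theory is limited to special fields, see e.g.\ \cite{DFV,DM}. Pilipenko and Proske \cite{PP} treat $\alpha$-stable noise and drifts that are asymptotically radial, repulsive and homogeneous of degree $\beta>1-\alpha$. They show that the exit direction is the limit angle, at large time, of a model equation free of $\ve$. Drivas and Mailybaev \cite{DrM} observed, for deterministic regularizations, that periodic angular motion may allow convergence only along geometric subsequences. Failure of selection by noise is known for fields constructed for that purpose, see \cite{GGS}.

For vortices, deterministic motion close to a collapse is analyzed in \cite{TT,LKZ,Hi,KS} and recently by Gallay and \v Sver\'ak \cite{GS}. Regularization by smoothing is studied in \cite{GoS}, and viscous vortices near a collapse or a burst in \cite{Ng,DT}.

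The closest work is that of Grotto, Romito and Viviani \cite{GRV}, who investigated the zero-noise limit for three vortices numerically. They report a distribution carried by bursts that preserve the first integrals. When two shapes are possible, these appear with equal probability. The angle is random, not uniform, and sensitive to the initial configuration. To our knowledge none of this has been proved, and the law of the angle has not been identified.

\subsection{Goals of the paper}

We consider $N\ge3$ vortices in an open set $\mathcal O\subset\C$,
\begin{equation}\label{eq:ode}
\dot z_j=A_j(z):=\sum_{k\ne j}\frac{i\Gamma_k}{\bar z_j-\bar z_k}+b(z_j,z),\qquad j=1,\dots,N,
\end{equation}
where $b:\mathcal O\times\mathcal O^N\to\C$ is smooth. The term $b$ accounts for a boundary or a background flow. The \emph{isolated case} is $N=3$, $\mathcal O=\C$, $b=0$. Let $Z$ be a solution in which three vortices collide at time $T$, and let
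\begin{equation}\label{eq:pert}
Z_\ve(t)=Z(0)+\int_0^tA(Z_\ve(r))\,dr+\ve\xi_\ve(t),\qquad \xi_\ve\to\xi .
\end{equation}

We show that the noise acts through a single linear functional $\ell=\ell(\xi)$. Its sign chooses one of two families of bursts $Z^\pm(\cdot,\psi)$, parametrized by an angle $\psi$, and
\begin{equation}\label{eq:result}
Z_\ve-Z^\pm\bigl(\cdot,\ \mathrm{const}_\pm-\gamma_\pm\log(\ve|\ell|)\bigr)\to0,\qquad \pm=\operatorname{sgn}\ell,
\end{equation}
with explicit constants $\gamma_\pm>0$. This holds path by path for all bounded perturbations with $\ell\neq0$. For the usual noises $\ell$ is Gaussian or stable, and \eqref{eq:result} yields all limit laws.

Two ideas come from \cite{PP}. One is the space-time transformation that turns the exit angle into the limit angle of a model equation. The other is to subtract the noise from the solution and estimate the difference deterministically.

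The theorem of \cite{PP} itself does not apply. The vortex field rotates and has degree $\beta=-1$, so for Brownian noise no rescaling makes drift and noise comparable. Instead, the relevant scale is set by what the noise has accumulated \emph{before} the collapse. The angular impulse $L$ of the triple, which vanishes at the collapse, is shifted to about $\ve\ell$. After rescaling time by $|L|$ and space by $|L|^{1/2}$, the noise disappears and one is left with three vortices with $L=\pm1$.

Section \ref{sec:model} describes this model equation at large times. The main results are stated and proved in Section \ref{sec:main}. The auxiliary statements are proved in the Appendix.

\begin{remk}
For Brownian noise in the isolated case, which is the problem of \cite{GRV}, we cover every collapse. For other noises and in the non-isolated case we leave out at most one value of the energy. Collisions of four or more vortices are not considered.
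\end{remk}

\section{Large time behaviour of the model equation}\label{sec:model}

Consider three isolated vortices with
\begin{equation}\label{eq:gamma}
(\Gamma_1,\Gamma_2,\Gamma_3)=(m,n,-mn),\qquad m,n>0,\quad m+n=1 .
\end{equation}
Put $\rho=\sqrt{1-mn}$, so that $\rho^2-m^2=n$ and $\rho^2-n^2=m$. We use the coordinates
\[
x_1=z_2-z_1=\sqrt\sigma e^{i\theta},\qquad x_2=z_3-mz_1-nz_2,\qquad w=x_2/x_1 .
\]
Thus $\sigma$, $\theta$ and $w$ describe the size, the orientation and the shape of the triangle. Since $z_3-z_1=(w+n)x_1$ and $z_3-z_2=(w-m)x_1$, the vector $x=(x_1,x_2)$ solves the \emph{model equation}
\begin{equation}\label{eq:model}
\dot x=V(x):=\frac{i\,\overline{f(w)}}{\bar x_1}\,(\bar w,\rho^2),\qquad f(w)=\frac m{w+n}+\frac n{w-m}.
\end{equation}
Note that $V(cx)=V(x)/\bar c$ for complex $c\ne0$. Set
\[
a=2\Im(wf),\qquad \omega=\Re(wf),\qquad \kappa=\omega/a,\qquad \lambda=\rho^2-|w|^2 .
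\]
Then \eqref{eq:model} gives
\begin{equation}\label{eq:polar}
\dot\sigma=a(w),\qquad \dot\theta=\frac{\omega(w)}\sigma,\qquad \dot w=\frac{i\lambda\overline{f(w)}}\sigma,\qquad \dot\lambda=-\frac{a\lambda}\sigma .
\end{equation}
Hence the energy and the angular impulse, normalized as
\[
h=m\log|w+n|+n\log|w-m|,\qquad L=\sigma\lambda=\rho^2|x_1|^2-|x_2|^2,
\]
are first integrals. Indeed, $\nabla h=\bar f$. In polar coordinates $w=|w|e^{i\vf}$ we have
\begin{equation}\label{eq:dh}
|w|\,\partial_{|w|}h=\omega,\qquad \partial_\vf h=-\frac a2,\qquad
a=-\frac{2mn\,\Im w\,(2\Re w-m+n)}{|w+n|^2|w-m|^2}.
\end{equation}
Since $\Re\frac w{w-c}>\frac12$ whenever $|c|<|w|$, we also have
\begin{equation}\label{eq:omega}
\omega(w)>1/2\qquad\text{for }|w|\ge\rho .
\end{equation}

Shapes on the circle $S=\{|w|=\rho\}$ move self-similarly. The function $a$ has four zeros on $S$: the collinear shapes $\pm\rho$, and two equilateral shapes, where $h=0$. They divide $S$ into four arcs. On each arc $h$ is strictly monotone, with its minimum at the real endpoint. Shapes with $a<0$ collapse, and shapes with $a>0$ expand.

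Fix $w_0\in S$ with $a(w_0)<0$ and put $h_0=h(w_0)$. Let $\hat w\in\{\pm\rho\}$ be the real endpoint of the arc containing $w_0$. We call $w_0$ \emph{exceptional} if $h_0=h(-\hat w)$. The sign $-$ is always called \emph{regular}, and the sign $+$ is called regular if $w_0$ is not exceptional.

\begin{thm}\label{thm:model}
For each sign there is a solution $X^\pm(\tau)$, $\tau\in\R$, of \eqref{eq:model} with $L=\pm1$ and $h=h_0$ such that $\sigma\to\infty$ as $|\tau|\to\infty$ and the following holds.
\begin{enumerate}
\item As $\tau\to-\infty$, $w\to w_0$ and $\theta-\kappa(w_0)\log\sigma=O(1/\sigma)$.
\item As $\tau\to+\infty$, $w$ tends to a point $w_\pm\in S$. Here $w_-=\bar w_0$. If $h_0>h(-\hat w)$, then $w_+$ is the only point of $S\setminus\{\bar w_0\}$ with $h=h_0$ and $a>0$. If $h_0<h(-\hat w)$, then $w_+=\bar w_0$. In the exceptional case $w_+=-\hat w$.
\item If the sign is regular, then $a(w_\pm)>0$ and there is a limit angle $\chi_\pm$:
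\[
\theta-\kappa(w_\pm)\log\sigma=\chi_\pm+O(1/\sigma),\qquad\tau\to+\infty .
\]
Moreover, $\gamma_\pm:=\kappa(w_\pm)-\kappa(w_0)>0$.
\end{enumerate}
\end{thm}

The phase portrait behind this theorem is classical \cite{TT,LKZ,KS}. A short proof in the form we need is given in the Appendix.

\begin{expl}
Let $m=n$ and $w_0=\rho e^{i\vf}$ with $0<\vf<\pi/2$. Then $w_\pm=\mp\bar w_0$ and $\gamma_\pm=(3-\cos2\vf)/\sin2\vf$. There is no exceptional shape.
\end{expl}

\begin{remk}
Exceptional shapes exist exactly when $h(\rho)\ne h(-\rho)$, and they all have the same energy. For instance, $h(\rho)\sim n\log n$ and $h(-\rho)=O(n)$ as $n\to0$.
\end{remk}

\section{Small noise perturbations of the point vortex system}\label{sec:main}

\begin{assum}\label{ass}
The function $Z$ solves \eqref{eq:ode} on $[0,T)$ and tends to $z^*\in\mathcal O^N$ as $t\uparrow T$. We have $z^*_1=z^*_2=z^*_3$, and the points $z^*_3,\dots,z^*_N$ are distinct. The ratio $(Z_3-Z_1)/(Z_2-Z_1)$ has a limit in $\C\setminus(\R\cup\{e^{\pm i\pi/3}\})$.
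\end{assum}

The last condition says that the limit shape is neither collinear nor equilateral. In the isolated case every collapse is self-similar \cite{KS,DKK}, so the assumption always holds. Other examples are given in \cite{GP,Ya} and by Lemma \ref{lem:burst} below. The assumption is in force from now on.

\begin{lem}\label{lem:norm}
After relabelling, a reflection and a linear change of time, \eqref{eq:gamma} holds. Then $w(Z(t))$ tends to a point $w_0\in S$ with $a(w_0)<0$.
\end{lem}

We adopt this normalization and the notation of Section \ref{sec:model}. Let
\[
y=\bigl(\rho^{-2}(\Gamma_1z_1+\Gamma_2z_2+\Gamma_3z_3),\,z_4,\dots,z_N\bigr).
\]
Then $(x,y)$ are linear coordinates, and $z^*=(0,y^*)$. Throughout, $s=|t-T|$.

\begin{lem}\label{lem:burst}
Let $w_*\in S$ satisfy $h(w_*)=h_0$ and $a(w_*)\neq0$. Consider times $t>T$ if $a(w_*)>0$, and $t<T$ if $a(w_*)<0$. Every solution of \eqref{eq:ode} with $z\to z^*$ and $w\to w_*$ as $s\to0$ has a phase $\psi\in\R/2\pi\mathbb Z$ such that
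\begin{equation}\label{eq:ref}
\begin{gathered}
\sigma=|a(w_*)|s+O(s^2),\qquad L=O(s^2),\qquad |h-h_0|+|y-y^*|=O(s),\\
\theta=\kappa(w_*)\log\sigma+\psi+O(s).
\end{gathered}
\end{equation}
For every $\psi$ such a solution exists for $0<s\le s_0$, where $s_0$ and the constants do not depend on $\psi$. If $a(w_*)>0$, it is unique and depends continuously on $\psi$ in the uniform norm.
\end{lem}

Let $\psi_0$ be the phase of $Z$. For a regular sign, let $Z^\pm(\cdot,\psi)$ be equal to $Z$ before $T$, and to the burst with shape $w_\pm$ and phase $\psi$ after $T$. Fix $T_1>T$ such that all these bursts exist on $(T,T_1]$. In the isolated case the bursts are self-similar, \eqref{eq:ref} holds without remainders, and $T_1$ is arbitrary. Dot products below are those of $\R^{2N}$.

\begin{thm}\label{thm:path}
There is a nonzero solution $p$ of $\dot p=-DA(Z)^\top p$ on $[0,T)$, with $\dot p\in L^1(0,T)$ and $p(T-)=0$, that has the following property.

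Let $\ve\to0$ along any sequence. Let $\xi_\ve$ be measurable functions on $[0,T_1]$ with $|\xi_\ve|\le M$ and $\xi_\ve\to\xi$ a.e.\ on $[0,T]$. Suppose that
\[
\ell=\ell(\xi):=-\int_0^T\dot p(t)\cdot\xi(t)\,dt
\]
is nonzero and that its sign $\pm$ is regular. Then for small $\ve$ the solution of \eqref{eq:pert} exists without collisions on $[0,T_1]$, and
\begin{equation}\label{eq:main}
\sup_{t\le T_1}|Z_\ve(t)-Z^\pm(t,\psi_\ve)|\to0,\qquad \psi_\ve:=\psi_0+\chi_\pm-\gamma_\pm\log(\ve|\ell|).
\end{equation}
In the isolated case $p(t)=\nabla L(Z(t))$.
\end{thm}

We apply this theorem to three kinds of noise.
\begin{enumerate}
\item[(a)] $\xi_\ve=\xi$ consists of $N$ independent rotation invariant planar $\alpha$-stable L\'evy processes, $\alpha\in(0,2]$.
\item[(b)] $\xi_\ve=\xi$ is a fractional Brownian motion in $\R^{2N}$ with any Hurst index.
\item[(c)] $d\xi_\ve=\Sigma(Z_\ve)\,dW+\ve\mu(Z_\ve)\,dt$ and $\xi_\ve(0)=0$. Here $W$ is a finite-dimensional Brownian motion, $\Sigma$ and $\mu$ are bounded and Lipschitz, and $\Sigma(Z(0))$ has rank $2N$. In this case $\xi=\int_0^\cdot\Sigma(Z)\,dW$.
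\end{enumerate}
Case (c) includes nondegenerate Stratonovich transport noise. In cases (b) and (c) we put $\alpha=2$. If $Z_\ve$ ceases to exist before $T_1$, we continue it in any measurable way. Laws are taken in the Skorokhod space $D([0,T_1])$.

For $u=(u_+,u_-)\in(\R/2\pi\mathbb Z)^2$, let $Q_u$ be the law of
\[
Z^\pm\bigl(\cdot,\ \psi_0+\chi_\pm+u_\pm-\gamma_\pm\log|\ell|\bigr),\qquad\pm=\operatorname{sgn}\ell .
\]

\begin{thm}\label{thm:law}
Let $w_0$ be non-exceptional, and let the noise be of type (a), (b) or (c).
\begin{enumerate}
\item The variable $\ell$ is nondegenerate symmetric $\alpha$-stable, and \eqref{eq:main} holds in probability. In particular, each sign has probability $1/2$.
\item The limit points of the law of $Z_\ve$ as $\ve\to0$ are exactly the measures $Q_u$ with $u$ in the closure of the line $\R(\gamma_+,\gamma_-)$ in the torus.
\item The law of $Z_\ve$ does not converge.
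\item The averages $R^{-1}\int_0^R\operatorname{Law}(Z_{e^{-r}})\,dr$ converge as $R\to\infty$. Their limit does not depend on the noise: it is the law of $Z^\pm(\cdot,\psi)$ with a fair sign and an independent uniform $\psi$.
\item In the isolated case, the mutual distances of the vortices converge in law to those of $Z^\pm(\cdot,0)$ with a fair sign.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:exc}
Consider \eqref{eq:rvm} in the isolated case, with $w_0$ exceptional. On the event $\{\ell<0\}$ we have \eqref{eq:main}. On the event $\{\ell>0\}$, which has probability $1/2$, the vortices merge: $Z_\ve(t)\to Z(t\wedge T)$ uniformly on $[0,T_1]$, in probability, where $Z(T):=z^*$. The law of $Z_\ve$ does not converge.
\end{thm}

\begin{remk}
For \eqref{eq:rvm} in the isolated case, $\ell$ is centered Gaussian with variance $\frac T2|\nabla L(Z(0))|^2$. Given the sign, the $k$-th Fourier coefficient of $\psi_\ve$ has modulus $(\cosh(\pi k\gamma_\pm/2))^{-1/2}$, by \eqref{eq:mellin} below. Thus the angle is not uniform, as seen in \cite{GRV}. Its law makes a full turn each time $\ve$ is divided by $e^{2\pi/\gamma_\pm}$.
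\end{remk}

The proof of Theorem \ref{thm:path} uses the intermediate time scale
\[
s_1:=\ve^{3/5},\qquad\text{for which}\quad s_1^2=o(\ve)\quad\text{and}\quad\ve=o(s_1^{3/2}).
\]
Until time $T-s_1$ we compare the perturbed solution with $Z$ and find the shift of $L$. Between $T-s_1$ and $T+s_1$ the surroundings are too weak to change $L$, and the triple follows a rescaled copy of $X^\pm$. After $T+s_1$ we compare it with a burst.

\subsection{Proof of Theorem \ref{thm:path}. First steps}

Near $z^*$, equation \eqref{eq:ode} reads
\[
\dot x=V(x)+F(x,y),\qquad\dot y=G(x,y),
\]
with smooth $F$ and $G$. We have $F(0,y)=0$, because coinciding vortices receive the same external velocity.

Put $\wt Z=Z_\ve-\ve\xi_\ve$. Then $\dot{\wt Z}=A(\wt Z+\ve\xi_\ve)$ and $\wt Z(0)=Z(0)$. This equation has a unique solution as long as $\wt Z$ stays at distance more than $2M\ve$ from the collisions and from the boundary. The estimates below guarantee this on $[0,T_1]$, and it suffices to prove \eqref{eq:main} for $\wt Z$.

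Suppose that $\wt Z$ is near $z^*$, that $\sigma\ge\ve^{3/2}$, and that $w$ lies in a fixed compact subset of $\C\setminus\{m,-n\}$. Then $|DV|\le C/\sigma$. So the perturbation changes $\dot x$ by $O(\ve/\sigma)$ and $\dot y$ by $O(\ve)$, and $\wt Z$ satisfies
\begin{equation}\label{eq:sys}
\begin{aligned}
\dot\sigma&=a(w)+\sigma B_1+O(\ve\sigma^{-1/2}),&\quad \dot L&=\sigma B_2+O(\ve\sigma^{-1/2}),\\
\dot\theta&=\omega(w)/\sigma+B_3+O(\ve\sigma^{-3/2}),&\quad \dot h&=B_4+O(\ve\sigma^{-3/2}),\\
\dot y&=B_5+O(\ve).
\end{aligned}
\end{equation}
Here the $B_j$ are functions of $(\sqrt\sigma,\theta,w,y)$ that are periodic in $\theta$ and smooth up to $\sqrt\sigma=0$. The constants in the error terms depend on $M$. Solutions of \eqref{eq:ode} satisfy \eqref{eq:sys} with $\ve=0$.

Let $w_*$ be as in Lemma \ref{lem:burst}. By \eqref{eq:dh}, the functions $(\lambda,h)$ are coordinates near $w_*$. The \emph{chart at $w_*$} is the set of points with $w$ in this coordinate neighbourhood and
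\[
\sqrt\sigma,\ |\lambda|,\ |h-h_0|,\ |y-y^*|<d .
\]
We fix $d$ so small that, for small $\ve$, $|\dot\sigma-a(w_*)|\le|a(w_*)|/2$ in the chart.

\begin{lem}\label{lem:weights}
Consider a solution of \eqref{eq:ode} satisfying \eqref{eq:ref}, and a solution of \eqref{eq:sys} with $\ve\ge0$. Denote differences between them by $\delta$. Suppose that both lie in the chart at $w_*$ and that $|\delta\sigma|\le\sigma/2$. For $t<T$, the quantity
\[
\Din=|\delta L|+s^{1/4}|\delta\sigma|+s^{3/2}|\delta\theta|+s^{3/4}(|\delta h|+|\delta y|)
\]
satisfies
\begin{equation}\label{eq:in}
\dot\Delta_{\rm in}\le Cs^{-3/4}(\Din+\ve),\qquad|\delta\dot L|\le Cs^{-1/2}(\Din+\ve).
\end{equation}
For $t>T$ and a suitable constant $K\ge1$, the quantity
\[
\Dout=s^{-3/2}|\delta L|+Ks^{-1}|\delta\sigma|+|\delta\theta|+s^{-1/2}(|\delta h|+|\delta y|)
\]
satisfies
\begin{equation}\label{eq:out}
\dot\Delta_{\rm out}\le Cs^{-1/2}\Dout+C\ve s^{-2}.
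\end{equation}
\end{lem}

The proof is in the Appendix. The point is that the coefficients of $\Din$ and $\Dout$ on the right are integrable at $s=0$.

\medskip
\emph{Step 1. The approach.} Take $s_0$ so small that $Z$ lies well inside the chart at $w_0$ for $s\le s_0$. On $[0,T-s_0]$ the field $A$ is Lipschitz near $Z$, so $\wt Z-Z=O(\ve)$ there.

Put $t_1=T-s_1$. As long as $T-s_0\le t\le t_1$ and $\Din\le\ve^{19/20}$, the quantities $|\delta\sigma|/s$, $|\delta\lambda|$, $|\delta h|$ and $|\delta y|$ are $o(1)$. Hence Lemma \ref{lem:weights} applies, and Gronwall's lemma gives $\Din\le C\ve$. By continuity this bound holds up to $t_1$. In particular, $\wt Z-Z\to0$ uniformly on $[0,t_1]$, and
\begin{equation}\label{eq:cauchy}
|\delta L(t')-\delta L(t)|\le C\ve(T-t)^{1/2},\qquad T-s_0\le t\le t'\le t_1 .
\end{equation}
Together with \eqref{eq:ref}, the bound on $\Din$ shows that at time $t_1$ the solution $\wt Z$ satisfies
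\begin{equation}\label{eq:t1}
\begin{gathered}
\sigma=|a(w_0)|s_1+o(s_1),\qquad\theta-\kappa(w_0)\log\sigma=\psi_0+o(1),\\
|h-h_0|+|y-y^*|=O(\ve^{1/2}).
\end{gathered}
\end{equation}

\emph{Step 2. The functional $\ell$.} For fixed $t<T$ we have $(\wt Z-Z)/\ve\to\zeta$ on $[0,t]$, where $\dot\zeta=DA(Z)(\zeta+\xi)$ and $\zeta(0)=0$. Let $p_t$ solve the adjoint equation with $p_t(t)=\nabla L(Z(t))$. Then
\[
\frac{\delta L(t)}\ve\to\nabla L(Z(t))\cdot\zeta(t)=-\int_0^t\dot p_t(r)\cdot\xi(r)\,dr=:\ell_t(\xi).
\]
Apply \eqref{eq:cauchy} with $\xi_\ve=\xi$ and $M=1$. It gives $|\ell_{t'}(\xi)-\ell_t(\xi)|\le C(T-t)^{1/2}$ for all $|\xi|\le1$. Thus the functions $\dot p_t\mathbf 1_{[0,t]}$ converge in $L^1(0,T)$ as $t\uparrow T$.

Since $\nabla L(Z(t))\to0$, the functions $p_t$ converge locally uniformly to a solution $p$ of the adjoint equation with $\dot p\in L^1$ and $p(T-)=0$. Moreover, $\ell_t\to\ell$. By \eqref{eq:cauchy} and $L(Z(t_1))=O(s_1^2)=o(\ve)$, we obtain
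\begin{equation}\label{eq:L1}
L_1:=L(\wt Z(t_1))=\ve\ell+o(\ve).
\end{equation}

To see that $p\ne0$, fix $r<T$ close to $T$. Let $v$ be the vector $\partial/\partial L$ at $Z(r)$, in the coordinates $(\sigma,\theta,L,h,y)$. Start a solution of \eqref{eq:ode} at time $r$ from the point obtained from $Z(r)$ by increasing $L$ by $\eta$. For fixed $t\in(r,T)$ and small $\eta>0$, \eqref{eq:in} with $\ve=0$ gives
\[
|\delta L(t)-\eta|\le C(T-r)^{1/2}\eta\le\eta/2 .
\]
Hence $p_t(r)\cdot v\ge1/2$ for all such $t$, and so $p(r)\cdot v\ge1/2$.

In the isolated case $L$ is a first integral, so $p_t(r)=\nabla L(Z(r))$.

\subsection{End of the proof of Theorem \ref{thm:path}}

Fix a large number $R$. The constants in $O(\cdot)$ and $o(\cdot)$ may depend on $M$, $\ell$ and $R$. The constants in $C$ and in $O(1/R)$ do not depend on $R$.

\medskip
\emph{Step 3. The nearly self-similar parts.} Let $w_*$ be $w_0$ or $w_\pm$. Suppose that at some moment $\wt Z$ is in the chart at $w_*$, with $\sigma=O(s_1)$ and
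\begin{equation}\label{eq:leg}
L=L_1+o(\ve),\qquad|h-h_0|+|y-y^*|=O(\ve^{1/2}).
\end{equation}
Follow $\wt Z$ for a time at most $2s_1$, and only while $\sigma\ge R|L_1|/2$. In the chart, $\sigma$ is monotone and $|\dot\sigma|$ is bounded above and below. Therefore
\[
\int\sigma\,dt=O(s_1^2),\qquad\ve\int\sigma^{-1/2}dt=O(\ve s_1^{1/2}),\qquad\ve\int\sigma^{-3/2}dt=O(\ve^{1/2}).
\]
By \eqref{eq:sys}, the relations \eqref{eq:leg} persist. In particular $|\lambda|\le3/R$, so $\wt Z$ does not leave the chart.

It follows that $|w-w_*|\le C|L_1|/\sigma+O(\ve^{1/2})$. Since $\omega-\kappa(w_*)a$ vanishes at $w_*$, we get
\[
\dot\sigma=a(w_*)+O\Bigl(\frac\ve\sigma+\ve^{1/2}\Bigr),\qquad
\Bigl|\frac d{dt}\bigl(\theta-\kappa(w_*)\log\sigma\bigr)\Bigr|\le\frac{C|L_1|}{\sigma^2}+O\Bigl(\frac{\ve^{1/2}}\sigma\Bigr).
\]
Let square brackets denote the increment between two of the times considered. Integration gives
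\begin{equation}\label{eq:incr}
[\sigma]=a(w_*)[t]+o(s_1),\qquad\bigl[\theta-\kappa(w_*)\log\sigma\bigr]=O(1/R)+o(1).
\end{equation}

We first use this at $w_0$, starting from \eqref{eq:t1}. It shows that $\sigma$ reaches $R|L_1|$ at a time $t_2=T+o(s_1)$. At that time \eqref{eq:leg} holds and
\begin{equation}\label{eq:t2}
\theta(t_2)=\psi_0+\kappa(w_0)\log(R|L_1|)+O(1/R)+o(1).
\end{equation}

\emph{Step 4. The space-time transformation.} Let $\tau_-$ and $\tau_+$ be the first and the last time at which $\sigma(X^\pm)=R$. Put $\vartheta=\theta(t_2)-\theta(X^\pm(\tau_-))$. By \eqref{eq:t2} and Theorem \ref{thm:model},
\[
\vartheta=\psi_0+\kappa(w_0)\log|L_1|+O(1/R)+o(1).
\]
Define
\[
X(\tau)=e^{-i\vartheta}|L_1|^{-1/2}\,x\bigl(t_2+|L_1|(\tau-\tau_-)\bigr).
\]
At $\tau_-$, the points $X$ and $X^\pm$ have the same $\sigma$ and $\theta$. By \eqref{eq:leg}, their values of $\lambda$ and $h$ differ by $o(1)$. Hence $X(\tau_-)\to X^\pm(\tau_-)$.

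By the homogeneity of $V$, we have $dX/d\tau=V(X)+O(\ve^{1/2})$ in a neighbourhood of the compact curve $X^\pm([\tau_-,\tau_+])$. Therefore $X\to X^\pm$ uniformly on $[\tau_-,\tau_+]$.

This part of the motion ends at $t_3=t_2+O(\ve)$, and $\sigma\asymp\ve$ during it. So \eqref{eq:sys} shows that \eqref{eq:leg} still holds at $t_3$. At that time $\wt Z$ is in the chart at $w_\pm$, we have $\sigma=R|L_1|(1+o(1))$, and
\begin{align*}
\theta-\kappa(w_\pm)\log\sigma&=\vartheta+\chi_\pm-\kappa(w_\pm)\log|L_1|+O(1/R)+o(1)\\
&=\psi_\ve+O(1/R)+o(1).
\end{align*}
The last equality uses \eqref{eq:L1}.

Now apply Step 3 at $w_\pm$, from $t_3$ to $t_4=T+s_1$. At $t_4$ we obtain \eqref{eq:leg} and
\begin{equation}\label{eq:t4}
\sigma=a(w_\pm)s_1+o(s_1),\qquad\theta-\kappa(w_\pm)\log\sigma=\psi_\ve+o(1).
\end{equation}
The term $O(1/R)$ has been dropped because $R$ is arbitrary and $\wt Z(t_4)$ does not depend on $R$. On $[t_1,t_4]$, both $\wt Z$ and $Z^\pm(\cdot,\psi_\ve)$ stay within $o(1)$ of $z^*$.

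\medskip
\emph{Step 5. The departure.} Compare $\wt Z$ with $Z^\pm(\cdot,\psi_\ve)$. By \eqref{eq:ref}, \eqref{eq:leg} and \eqref{eq:t4},
\[
\Dout(t_4)=O\bigl(\ve s_1^{-3/2}+\ve^{1/2}s_1^{-1/2}\bigr)+o(1)=o(1).
\]
While $\Dout$ is small, the hypotheses of Lemma \ref{lem:weights} hold. Hence \eqref{eq:out} gives
\[
\Dout\le C\bigl(\Dout(t_4)+\ve/s_1\bigr)=o(1)\qquad\text{on }[t_4,T+s_0].
\]
All constants are uniform in the phase. On $[T+s_0,T_1]$ the bursts form a compact family without collisions, so continuous dependence on the data completes the proof. \qed

\subsection{Proofs of Theorems \ref{thm:law} and \ref{thm:exc}}

\begin{proof}[Proof of Theorem \ref{thm:law}]
In cases (a) and (c), integration by parts gives $\ell=\int_0^Tp\cdot d\xi$. The function $p$ is a nonzero solution of a linear equation, so it vanishes nowhere on $[0,T)$. Thus $\ell$ is nondegenerate symmetric stable in case (a). In case (c) it is centered Gaussian with variance $\int_0^T|\Sigma(Z)^\top p|^2dt>0$. In case (b), $\ell$ is a nonzero continuous linear functional on the continuous paths starting at $0$. The law of $\xi$ is centered Gaussian with full support in this space, so $\ell$ is again nondegenerate.

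In cases (a) and (b), Theorem \ref{thm:path} applies to almost every path. In case (c), stop $\xi_\ve$ at the lifetime of $Z_\ve$. Then $\sup_{[0,T_1]}|\xi_\ve|$ is bounded in probability, and $\xi_\ve\to\xi$ in probability, locally uniformly on $[0,T)$. Any sequence $\ve\to0$ has a subsequence along which this convergence is almost sure. For fixed $M$ and $\eta>0$, consider the event that $\sup|\xi_\ve|\le M$ while either the lifetime is at most $T_1$ or the distance in \eqref{eq:main} exceeds $\eta$. By Theorem \ref{thm:path}, almost surely it occurs only finitely often along the subsequence. Letting $M\to\infty$ proves (1).

By (1), the Prokhorov distance between the law of $Z_{e^{-r}}$ and $Q_{r(\gamma_+,\gamma_-)}$ tends to $0$ as $r\to\infty$. The map $u\mapsto Q_u$ is continuous, and the limit points of $r(\gamma_+,\gamma_-)$ in the torus fill the closure of this line. This proves (2). Averaging over $r$ makes each angle $r\gamma_\pm$ uniform, since $\gamma_\pm\ne0$, and (4) follows. In the isolated case, changing $\psi$ only rotates the burst, which gives (5).

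For (3), write $\E e^{it\ell}=e^{-|ct|^\alpha}$ with $c>0$. The formula for the absolute moments of a symmetric stable law \cite[Example 25.10]{Sa}, continued analytically in the exponent, reads
\begin{equation}\label{eq:mellin}
\E|\ell|^{it}=(2c)^{it}\,\frac{\Gamma(\frac{1+it}2)\,\Gamma(1-\frac{it}\alpha)}{\sqrt\pi\,\Gamma(1-\frac{it}2)}\ne0,\qquad t\in\R .
\end{equation}
Here $\Gamma$ is Euler's function.

The paths $Z^-(\cdot,\psi)$ form an embedded circle. If $w_+\ne w_-$, it is disjoint from the circle of the paths $Z^+(\cdot,\psi)$. If $w_+=w_-$, the two circles coincide and $\gamma_+=\gamma_-$. Consider the function equal to $e^{ik\psi}$ on the first circle and to $0$ elsewhere. Its mean under $Q_{r(\gamma_+,\gamma_-)}$ is
\[
\tfrac12\,e^{ik(\psi_0+\gamma_-r)}\,c_k\,\E|\ell|^{-ik\gamma_-}.
\]
Here $c_k=e^{ik\chi_-}$ in the first case and $c_k=e^{ik\chi_-}+e^{ik\chi_+}$ in the second. The numbers $c_1$ and $c_2$ cannot both vanish. So for $k=1$ or $k=2$ the mean is not constant in $r$. By (2), there is more than one limit point.
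\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
The assertion on $\{\ell<0\}$ follows from Theorem \ref{thm:path}. Once merging on $\{\ell>0\}$ is proved, non-convergence follows as above, with $c_1=e^{i\chi_-}$. So we work on $\{\ell>0\}$.

Near $-\hat w$, use $\vf=\arg(-w/\hat w)$ and $h$ as coordinates. By \eqref{eq:dh}, the ratio $-a/\vf$ is bounded above and below by positive constants, and $\partial_\vf\lambda=-|w|^2a/\omega$. Hence $\lambda\asymp\vf^2$ on the curve $h=h_0$. It follows that there are $d_0,c_0>0$ and $K_0\ge1$ such that $|w+\hat w|\le d_0$ and $|h-h_0|\le c_0\lambda$ imply
\begin{equation}\label{eq:tangent}
K_0^{-1}\sqrt\lambda\le|a|\le K_0\sqrt\lambda,\qquad|w+\hat w|\le K_0\sqrt\lambda .
\end{equation}

From now on $\sigma$, $w$, $L$ and $h$ are evaluated at $Z_\ve$ itself. Near the collapse, this changes $L$ by $o(\ve)$ and $w$ by $O(\ve^{1/2})$. In terms of the distances $l_{jk}=|z_j-z_k|$,
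\[
L=l_{12}^2-ml_{13}^2-nl_{23}^2,\qquad h=m\log l_{13}+n\log l_{23}-\log l_{12}.
\]
Both are harmonic first integrals. So $L$ and $h$ are local martingales. While the shape stays in a compact set, they satisfy
\begin{equation}\label{eq:qv}
d\langle L\rangle\le C\ve^2\sigma\,dt,\qquad d\langle h\rangle\le C\ve^2\sigma^{-1}dt .
\end{equation}
We shall use the inequality $\mathrm P(\sup|\mathcal M|\ge u,\ \langle\mathcal M\rangle_\infty\le v)\le v/u^2$ for continuous local martingales $\mathcal M$ starting at $0$.

Fix a small $d_1>0$, and let $\tau_0$ be the first time at which $|w+\hat w|\le d_1$. The shape of $X^+$ enters this disc transversally at a point $w_1$ with $0<\lambda(w_1)\le Cd_1^2$. We have $a(w_1)>0$, because $a$ keeps its sign along the rest of the orbit and $\lambda\to0$.

Steps 1--3 at $w_0$ remain valid, and the convergence $X\to X^+$ of Step 4 holds on every bounded interval. Therefore, almost surely on $\{\ell>0\}$,
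\[
\tau_0\to T,\qquad\frac{L(\tau_0)}\ve\to\ell,\qquad w(\tau_0)\to w_1,\qquad\int_0^{\tau_0}\frac{dt}\sigma=O\Bigl(\log\frac1\ve\Bigr),
\]
and $Z_\ve(t)-Z(t\wedge T)\to0$ uniformly on $[0,\tau_0]$. By \eqref{eq:qv}, $h(\tau_0)-h_0=o(\ve^{3/4})$ in probability.

Put $L_0=L(\tau_0)$. It suffices to argue, for each fixed $k$, on the $\mathcal F_{\tau_0}$-measurable event where $k^{-1}\le L_0/\ve\le k$, $|h(\tau_0)-h_0|\le\ve^{3/4}/2$ and $w(\tau_0)$ is close to $w_1$. Set
\[
u=t-\tau_0,\qquad g=\sigma(\tau_0)^{3/2}+\sqrt{L_0}\,u\asymp\ve^{1/2}(\ve+u).
\]
Let $\tau_1\le T_1$ be the first time after $\tau_0$ at which one of the inequalities
\begin{equation}\label{eq:boot}
\frac12<\frac L{L_0}<2,\qquad|h-h_0|<\ve^{3/4},\qquad\frac1{4K_0}<\frac{\sigma^{3/2}}g<4K_0
\end{equation}
fails, with $\tau_1=T_1$ if none does.

Before $\tau_1$ we have $\sigma=O(\ve^{1/3})$. Hence $\lambda=L/\sigma\ge c\ve^{2/3}\gg|h-h_0|$. Also $\lambda\le2(4K_0)^{2/3}\lambda(\tau_0)\le Cd_1^2$. If $d_1$ is small enough, continuity shows that $w$ stays in the disc $|w+\hat w|<d_0$, that \eqref{eq:tangent} holds, and that $a$ stays positive. By \eqref{eq:qv},
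\[
\langle L\rangle_{\tau_1}-\langle L\rangle_{\tau_0}=O(\ve^{7/3})=o(\ve^2),\qquad
\langle h\rangle_{\tau_1}-\langle h\rangle_{\tau_0}=O(\ve^{5/3})=o(\ve^{3/2}).
\]
So the first two conditions in \eqref{eq:boot} fail with probability $o(1)$.

For the third condition, It\^o's formula gives
\[
d\sigma^{3/2}=\bigl(\tfrac32a\sqrt\sigma+O(\ve^2)\bigr)dt+d\mathcal M,\qquad d\langle\mathcal M\rangle\le C\ve^{8/3}dt .
\]
By \eqref{eq:tangent}, the drift lies between $\sqrt{L_0}/K_0$ and $\frac52K_0\sqrt{L_0}$. The martingale $\mathcal N=\int_{\tau_0}^{\cdot}(\ve+u)^{-1}d\mathcal M$ has quadratic variation $O(\ve^{5/3})=o(\ve)$. Integration by parts yields
\[
|\mathcal M(t)-\mathcal M(\tau_0)|\le2(\ve+u)\sup|\mathcal N|=o(g),
\]
uniformly up to $\tau_1$, in probability. Thus $1/(2K_0)\le\sigma^{3/2}/g\le3K_0$ up to $\tau_1$, with probability tending to one.

Consequently $\tau_1=T_1$ with probability tending to one, and then $\sigma=O(\ve^{1/3})$ on $[\tau_0,T_1]$. Finally, the centre $y$ of the triple moves only by $\ve$ times a Brownian motion. This proves that the vortices merge.
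\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{thm:model}]
The only critical point of $h$ is $w_c=m-n$, and $h(w_c)=m\log m+n\log n$. Using $m=\rho^2-n^2$, $n=\rho^2-m^2$ and the concavity of the logarithm, we find
\[
h(\rho)-h(w_c)=-m\log(\rho-n)-n\log(\rho+m)\ge-\log\rho>0 .
\]
Exchanging $m$ and $n$ gives $h(-\rho)>h(w_c)$. Thus $h_0>h(w_c)$, and all levels of $h$ from $h_0$ upwards are compact and regular. The gradient flow maps $J=\{h=h_0\}$ diffeomorphically onto a high level, which is a radial graph by \eqref{eq:omega}. So $J$ is a smooth Jordan curve.

By the monotonicity of $h$ on the four arcs, $J\cap S$ consists of $w_0$, $\bar w_0$ and the following further points:
\begin{itemize}
\item two conjugate points with opposite signs of $a$, if $h_0>h(-\hat w)$;
\item none, if $h_0<h(-\hat w)$;
\item the point $-\hat w$, in the exceptional case.
\end{itemize}
The intersection is transversal wherever $a\ne0$. Hence two arcs of $J\setminus S$ start at $w_0$: an arc $J_+$ with $\lambda>0$ and an arc $J_-$ with $\lambda<0$.

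On $J_\pm$ put $\sigma=\pm1/\lambda$. Then \eqref{eq:polar} becomes $\dot w=\pm i\lambda^2\nabla h$. This field is tangent to $J_\pm$ and vanishes only at its endpoints. So there is a solution that traverses $J_\pm$ as $\tau$ runs over $\R$, and $\sigma\to\infty$ at both ends. Since $\dot\lambda=-a\lambda/\sigma$, it leaves $w_0$, and it ends at a point where $a\ge0$.

By \eqref{eq:omega}, $h$ increases along rays outside $S$. Therefore $J_-$ is a radial graph over the arc of $S$ from $w_0$ through $\hat w$ to $\bar w_0$, and $w_-=\bar w_0$. If $J_+$ also ends at $\bar w_0$, the two arcs and their endpoints exhaust $J$. This happens exactly when $J\cap S$ has two points. Assertion (2) follows.

Near an endpoint $w_*$ with $a(w_*)\neq0$ we have $|w-w_*|\le C|\lambda|=C/\sigma$, and $\dot\sigma\to a(w_*)$. Hence
\[
\frac d{d\tau}\bigl(\theta-\kappa(w_*)\log\sigma\bigr)=\frac{\omega(w)-\kappa(w_*)a(w)}\sigma=O(\sigma^{-2}).
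\]
So $\theta-\kappa(w_*)\log\sigma$ converges, with error $O(1/\sigma)$. A rotation makes the limit at $-\infty$ equal to zero. Finally, \eqref{eq:omega} gives $\kappa(w_0)<0<\kappa(w_\pm)$ for a regular sign.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:norm}]
With sums over $1\le j<k\le3$, the functions $\sum\Gamma_j\Gamma_k\log l_{jk}$ and $\sum\Gamma_j\Gamma_kl_{jk}^2$ are first integrals of three isolated vortices. The remaining velocities of vortices $j$ and $k$ differ by $O(l_{jk})$. Along $Z$, the derivatives of these two functions are therefore $O(1)$ and $O(l_{12}^2)$.

The first function is thus bounded. It also equals $(\sum\Gamma_j\Gamma_k)\log l_{12}+O(1)$, so $\sum\Gamma_j\Gamma_k=0$. Hence two intensities have the same sign, and after relabelling $\Gamma_3=-\Gamma_1\Gamma_2/(\Gamma_1+\Gamma_2)$ with $\Gamma_1\Gamma_2>0$. A reflection and a change of the time unit give \eqref{eq:gamma}.

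The second function now equals $mnL$, so $|L(t)|\le C\int_t^T\sigma\,dr$. Choose $t_k\uparrow T$ with $\sigma(t_k)=\max_{[t_k,T)}\sigma$. Then $\lambda(t_k)\to0$, so the limit shape $w_0$ lies on $S$. It is neither collinear nor equilateral, so $a(w_0)\ne0$. Since $\dot\sigma\to a(w_0)$ and $\sigma\to0$, we get $a(w_0)<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
We may assume $s\le1$. Both values of $\sigma$ are comparable to $s$, and the reference solution has $L=O(s^2)$. Hence
\[
|\delta\lambda|\le C(s^{-1}|\delta L|+|\delta\sigma|),\qquad|\delta\sqrt\sigma|\le Cs^{-1/2}|\delta\sigma| .
\]
It follows that $|\delta B_j|\le C\mathcal D$, where
\[
\mathcal D=s^{-1}|\delta L|+s^{-1/2}|\delta\sigma|+|\delta\theta|+|\delta h|+|\delta y| .
\]
Subtracting the two systems \eqref{eq:sys}, we obtain
\begin{align*}
|\delta\dot L|&\le C\bigl(|\delta\sigma|+s\mathcal D+\ve s^{-1/2}\bigr),\\
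|\delta\dot\sigma|&\le C\bigl(s^{-1}|\delta L|+|\delta h|+|\delta\sigma|+s\mathcal D+\ve s^{-1/2}\bigr),\\
|\delta\dot\theta|&\le K\bigl(s^{-2}|\delta\sigma|+s^{-2}|\delta L|+s^{-1}|\delta h|+\mathcal D\bigr)+C\ve s^{-3/2},\\
|\delta\dot h|+|\delta\dot y|&\le C\bigl(\mathcal D+\ve s^{-3/2}\bigr).
\end{align*}
The third line defines $K\ge1$.

Let $t<T$. Then $\mathcal D\le Cs^{-3/2}\Din$. The four right-hand sides are at most $C(\Din+\ve)$ times $s^{-1/2}$, $s^{-1}$, $s^{-9/4}$ and $s^{-3/2}$, respectively. Multiply them by the weights $1$, $s^{1/4}$, $s^{3/2}$ and $s^{3/4}$. These weights do not increase with $t$, so \eqref{eq:in} follows.

Let $t>T$. Then $\mathcal D\le C\Dout$. Multiply the four lines by $s^{-3/2}$, $Ks^{-1}$, $1$ and $s^{-1/2}$. Every resulting term is at most $Cs^{-1/2}\Dout+C\ve s^{-2}$, except for $Ks^{-2}|\delta\sigma|$ in the third line. That term is cancelled by the derivative of the weight $Ks^{-1}$. The other weights do not increase, so \eqref{eq:out} follows.
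\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:burst}]
A solution with $z\to z^*$ and $w\to w_*$ lies in the chart at $w_*$ for small $s$, so $\sigma\asymp s$. Use \eqref{eq:sys} with $\ve=0$. It gives first $L=O(s^2)$ and $|h-h_0|+|y-y^*|=O(s)$. Hence $w=w_*+O(s)$. Then it gives $\dot\sigma=a(w_*)+O(s)$ and $\frac d{dt}(\theta-\kappa(w_*)\log\sigma)=O(1)$. This proves \eqref{eq:ref}.

For existence, take $s_k\downarrow0$ and start a solution at $s=s_k$ from
\[
\sigma=|a(w_*)|s_k,\quad L=0,\quad h=h_0,\quad y=y^*,\quad\theta=\kappa(w_*)\log\sigma+\psi .
\]
Follow it in the direction of increasing $s$. While it stays in the chart, the same chain of estimates gives \eqref{eq:ref} with constants independent of $k$ and $\psi$. So it stays in the chart up to a fixed $s_0$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a solution on $0<s\le s_0$ with phase $\psi$.

Finally, let $a(w_*)>0$ and consider two bursts with phases $\psi$ and $\psi'$. By \eqref{eq:ref}, $\Dout\to|\psi-\psi'|$ as $s\to0$. Lemma \ref{lem:weights} with $\ve=0$ gives $\Dout\le C|\psi-\psi'|$. This proves uniqueness and continuity.
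\end{proof}

\end{document}
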